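# Spectral zeta functions of p.c.f. fractals without spectral decimation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the spectral zeta function of every regular self-similar Laplacian of lattice type on a post-critically finite (p.c.f.) fractal is meromorphic on ℂ. No symmetry, equality of weights or spectral decimation is assumed. A non-lattice example shows that the continuation can fail. We also prove the Kigami–Lapidus oscillation conjecture for all p.c.f. dendrites and two further classes, Nazarov's conjecture for self-similar strings, and the existence of infinitely many poles on the imaginary axis for the Sierpiński gaskets.

## 1. Introduction

### Setting

We follow [Ki]. Let $K$ be a connected p.c.f. self-similar set with maps $F_1,\dots,F_M$ and boundary $V_0$, where $|V_0|\ge2$. Let $(\mathcal E,\mathcal F)$ be the energy of a regular harmonic structure with weights $0<r_i<1$. Let $\mu$ be the self-similar probability measure with weights $\mu_i>0$, and put $\tau_i=r_i\mu_i$.

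For a word $w$, the symbols $F_w,r_w,\mu_w,\tau_w$ denote the usual compositions and products. The cells are $K_w=F_w(K)$, and $V_n=\bigcup_{|w|=n}F_w(V_0)$.

Let $H_D,H_N\ge0$ be the Dirichlet and Neumann Laplacians in $L^2(\mu)$. For $b\in\{D,N\}$, let $N_b$ be the eigenvalue counting function, and let $\zeta_b(s)=\sum\lambda^{-s}$, summed over the positive eigenvalues. Define $\rho=d_S/2\in(0,1)$ by $\sum\tau_i^\rho=1$.

The *lattice case* is the case $\tau_i=L^{-n_i}$, with $L>1$ and positive integers $n_i$ of greatest common divisor 1. Kigami and Lapidus [KL] proved that $N_b(x)\asymp x^\rho$, and that in the lattice case
$$N_b(x)=x^\rho\,(G(\log x)+o(1))\tag{1}$$
with $G$ periodic. They conjectured that $G$ is not constant when $d_S$ is not an integer.

### Previous results

*Continuation.* Derfel, Grabner and Vogl [DGV] continued $\zeta_b$ to ℂ when there is spectral decimation with a polynomial; see also [Te]. Kajino's heat trace expansion [Ka] gives the continuation to ℂ for p.c.f. sets with a uniform resistance factor and suitable symmetry, and for generalized carpets; see Steinhurst and Teplyaev [ST]. For general p.c.f. Laplacians, the renewal equation of [KL] reaches only $\operatorname{Re}s>0$.

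*Oscillation.* The conjecture is known when there are localized eigenfunctions, which Barlow and Kigami [BK] obtain from symmetry. It is also known when there are spectral gaps [St], and under polynomial decimation with an inequality on the degree [DGV]. For self-similar measures on an interval, the corresponding conjecture is Nazarov's [Na]. Following [VS], Rastegaev [Ra] proved it when all first-level intervals are separated by gaps.

*The imaginary axis.* For the Sierpiński gasket, [DGV] and [CTT] report only numerical evidence of poles on $\operatorname{Re}s=0$.

### New results

A point $v\in\bigcup V_n$ has a finite set $\Omega(v)$ of addresses. Each has the form $\omega=w'w^\infty$ with $w$ primitive. Put
$$\beta(\omega)=\frac{\log r_w}{\log\tau_w}\in(0,1),\qquad T(\omega)=\log\frac1{\tau_w},\qquad \beta_v=\max_{\omega\in\Omega(v)}\beta(\omega).$$
Let $\Gamma_v\ni0$ be the additive semigroup generated by the numbers $\beta_v-\beta(\omega)$, $\omega\in\Omega(v)$.

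**Theorem 1.** Suppose that for each $v\in V_1$ the numbers $T(\omega)$, $\omega\in\Omega(v)$, have a common integer multiple $T_v>0$. This always holds in the lattice case. Then $\zeta_D$ and $\zeta_N$ are meromorphic on ℂ. The poles of $(1-\sum_i\tau_i^s)\zeta_b(s)$ are simple and lie in
$$\bigcup_{v\in V_1}\Big(-\Gamma_v+\frac{2\pi i}{T_v}\mathbb Z\Big).$$
Moreover, $\zeta_D(0)=-\frac1{M-1}\sum_{v\in V_1\setminus V_0}\beta_v$.

The hypothesis cannot be dropped.

**Theorem 2.** Take the Vicsek set with its standard energy. Give weight $1/4$ to the central cell and to two adjacent corner cells, and weight $1/8$ to the other two cells. Put $\gamma=\frac{\log3}{\log12}-\frac{\log3}{\log24}$. Then $\zeta_b$ is meromorphic in $\operatorname{Re}s>-\gamma$, but not in any neighbourhood of $\operatorname{Re}s\ge-\gamma$.

Let $\mathcal A$ be a nonempty set of words of length $k$ such that $W=\bigcup_{w\in\mathcal A}K_w$ misses $V_0$. Let $Z$ be the finite set where $W$ meets the other cells of level $k$. For $v\in Z$, let $\beta_v^{\rm in}$ be the largest $\beta(\omega)$ among the addresses of $v$ that begin with a word of $\mathcal A$. Let $\beta_v^{\rm out}$ be the largest among its other addresses. Call $W$ *mismatched* if $\beta_v^{\rm in}\ne\beta_v^{\rm out}$ for all $v\in Z$.

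**Theorem 3.** In the lattice case, each of the following conditions implies that $G$ is not constant and that $\zeta_b$ has non-real poles on $\operatorname{Re}s=d_S/2$.

- **(a)** $K$ is a dendrite, excluding the case of an arc with $\mu_i=r_i$ for all $i$. That case is the Euclidean interval.
- **(b)** There is a mismatched set $W$.
- **(c)** All $\tau_i$ are equal and $\sum_{p\in V_0}\beta_p<1$. If all $r_i$ are also equal, this inequality says $d_S>2-2/|V_0|$.

**Corollary 4.** On a Sierpiński gasket of any dimension $\ge2$ with its standard energy, the Kigami–Lapidus conjecture holds for every lattice self-similar measure. For any other regular harmonic structure, it holds for all lattice measures except possibly the single measure of the form $\mu_i=r_i^\alpha$.

**Theorem 5 (Nazarov's conjecture for second-order equations).** Let $F_1,\dots,F_M$, $M\ge2$, be affine contractions of $[0,1]$ into itself, with slopes $\pm r_i$ and with images having disjoint interiors. Let $\mu$ be a lattice self-similar measure other than Lebesgue measure. Then $x^{-\rho}N(x)$ has no limit, where $N$ counts the eigenvalues of $-u''=\lambda\mu u$.

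**Theorem 6.** For the standard Laplacian on a Sierpiński gasket of any dimension $\ge2$, both $\zeta_D$ and $\zeta_N$ have infinitely many poles on the imaginary axis.

We do not prove the Kigami–Lapidus conjecture for all p.c.f. fractals.

Several ideas come from earlier work:

- taking the Mellin transform of the logarithm of a canonical product [DGV];
- renormalizing boundary matrices by Schur complements [Sa];
- copying functions into small cells [BK];
- averaging counting functions over scales and comparing them with step functions [VS, Ra].

Off-diagonal resolvent estimates related to Lemma 8(i) are in [Ro].

## 2. Standard facts

We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2(\mu)$, and $\mathcal E_z=\mathcal E+z\langle\cdot,\cdot\rangle$. For open $U$, put $\mathcal F(U)=\{u\in\mathcal F:u=0\text{ off }U\}$, and let $\mathcal F_0=\mathcal F(K\setminus V_0)$. The *eigenvalues of $U$* are those of $\mathcal E$ on $\mathcal F(U)$. We use the following facts from [Ki, Chapters 1–4].

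- The addresses of the points of $V_0$ form a finite shift-invariant set. If neither of $w,w'$ is a prefix of the other, then $K_w\cap K_{w'}\subset F_w(V_0)$. Cell diameters tend to zero. In particular, $F_w$ maps open subsets of $K\setminus V_0$ to open subsets of $K\setminus V_0$.
- $\mathcal E$ is a Dirichlet form with compact resolvent that vanishes only on constants. Its domain is dense in $C(K)$, and point evaluations are continuous on it.
- A continuous $u$ lies in $\mathcal F$ exactly when all $u\circ F_i$ do, and then $\mathcal E_z(u)=\sum_i r_i^{-1}\mathcal E_{\tau_iz}(u\circ F_i)$.

We also use *locality*. If $uv\equiv0$, then $\mathcal E(u,v)=0$. If $u\in\mathcal F$ vanishes on $\partial U$, then $1_Uu\in\mathcal F$. To see both, replace $u$ by $(u-\epsilon)_+-(u+\epsilon)_-$, decompose into small cells, and let $\epsilon\to0$.

Restricting a form to a subspace of codimension $k$ lowers its counting function by at most $k$.

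## 3. Meromorphic continuation

For $z\ge0$, let $\Lambda(z)$ be the symmetric matrix of the quadratic form
$$f\mapsto\min\{\mathcal E_z(u):u|_{V_0}=f\}.$$
Define $A^{(n)}(z)$ in the same way with $V_n$ in place of $V_0$. It is the sum, over $|w|=n$, of the matrices $r_w^{-1}\Lambda(\tau_wz)$ placed on $F_w(V_0)$. Its Schur complement onto $V_0$ is $\Lambda(z)$.

Write $A=A^{(1)}$, and let $J$ be the block of $A$ on $V_1\setminus V_0$. Put $\Delta_b(z)=\prod_{\lambda>0}(1+z/\lambda)$, over the eigenvalues of $H_b$. The product converges because $\rho<1$.

**Lemma 7.** There is a constant $c>0$ such that, for $z>0$,
$$\Delta_D(z)=\frac{\det J(z)}{\det J(0)}\prod_i\Delta_D(\tau_iz),\qquad z\Delta_N(z)=c\,\Delta_D(z)\det\Lambda(z).$$

*Proof.* On the Hilbert space $(\mathcal F_0,\mathcal E)$, define $B$ by $\mathcal E(Bu,v)=\langle u,v\rangle$. Then $B$ is trace class and $\det(1+zB)=\Delta_D(z)$.

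Split $\mathcal F_0$ into the functions vanishing on $V_1$ and their finite-dimensional orthogonal complement. The first diagonal block of $1+zB$ has determinant $\prod_i\Delta_D(\tau_iz)$. In the coordinates $u|_{V_1\setminus V_0}$, its Schur complement is $J(0)^{-1}J(z)$. This gives the first identity.

For the second, apply the same argument to $(\mathcal F,\mathcal E_1)$, the subspace $\mathcal F_0$, and the parameter $z-1$. ∎

Write $f\approx g$ if $f(z)-g(z)=O(z^{-k})$ for every $k$ as $z\to+\infty$.

**Lemma 8.** The following hold without any arithmetic assumption.

1. (i) $\Lambda_{pq}\approx0$ for $p\ne q$.
2. (ii) There are functions $m_\omega(z)=z^{\beta(\omega)}P_\omega(\log z)$, with $P_\omega$ positive, continuous and $T(\omega)$-periodic, such that
$$\Lambda_{pp}\approx\sum_{\omega\in\Omega(p)}m_\omega\quad(p\in V_0),\qquad A_{vv}\approx\sum_{\omega\in\Omega(v)}m_\omega\quad(v\in V_1\setminus V_0).$$

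*Proof.* Let $h_p^z$ be the minimizer with boundary values $1_{\{p\}}$. The Markov property gives $h_p^z\ge0$, and $\Lambda_{pq}\le0$ for $p\ne q$. Since $h_p^z$ is $\mathcal E_z$-orthogonal to $\mathcal F_0$,
$$\sum_q\Lambda_{pq}(z)=z\int h_p^z\,d\mu,\qquad \Lambda_{pq}(z')-\Lambda_{pq}(z)=(z'-z)\langle h_p^{z'},h_q^z\rangle.$$
Hence
$$\epsilon(z)=\max_p\sum_{q\ne p}|\Lambda_{pq}(z)|/\Lambda_{pp}(z)$$
is nonincreasing, and is less than 1 for $z>0$. Also $0<\Lambda_{pp}(0)\le\Lambda_{pp}(z)\le C(1+z)$.

Choose $n$ so that no cell of level $n$ contains two points of $V_0$, and put $\theta=\min_{|w|=n}\tau_w$. In each row of $A^{(n)}(z)$, the off-diagonal absolute sum is at most $\epsilon(\theta z)$ times the diagonal entry.

Fix $p$. Let $f$ equal 1 on $V_0\setminus\{p\}$ and satisfy $A^{(n)}(z)f=0$ at every other vertex of $V_n$. At each of those vertices, $|f|$ is at most $\epsilon(\theta z)$ times its maximum over the neighbours. Therefore $\max|f|=1$, and $|f|\le\epsilon(\theta z)$ at those vertices. Since $p$ has no neighbour in $V_0$, we get $|f(p)|\le\epsilon(\theta z)^2$.

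On the other hand, $\Lambda(z)(f|_{V_0})$ vanishes at $p$, so $f(p)=\sum_{q\ne p}|\Lambda_{pq}|/\Lambda_{pp}$. Thus $\epsilon(z)\le\epsilon(\theta z)^2$. Iterating gives $\epsilon(\theta^{-k})\le\epsilon(1)^{2^k}$, which proves (i).

The diagonal entries of $A$ are bounded below, and its other entries are $\approx0$. Taking the Schur complement gives
$$\Lambda_{pp}(z)\approx\sum_{(i,q):\,F_i(q)=p}r_i^{-1}\Lambda_{qq}(\tau_iz).\tag{2}$$

Suppose $p$ has a periodic address $w^\infty$, with $w$ primitive. If $\omega$ is any address of $p$, so is every $w^k\omega$. Finiteness forces $\omega=w^\infty$. So (2) has a single term at each point of this cycle, and $\Lambda_{pp}(z)\approx r_w^{-1}\Lambda_{pp}(\tau_wz)$. By telescoping,
$$m_{w^\infty}(z)=\lim_{k\to\infty}r_w^k\Lambda_{pp}(\tau_w^{-k}z)$$
exists locally uniformly, and $m_{w^\infty}\approx\Lambda_{pp}$. It satisfies $m_{w^\infty}(\tau_wz)=r_wm_{w^\infty}(z)$. It is positive for large $z$, hence for all $z$, and so has the required form.

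For general $p$, iterate (2) until all the points $q$ that occur have periodic addresses. There is then one term for each address of $p$. Finally, $A_{vv}$ equals the right side of (2) with $v$ in place of $p$. For its addresses we put $m_{i\omega}(z)=r_i^{-1}m_\omega(\tau_iz)$. ∎

**Proof of Theorem 1.** Put $h(z)=\log(\det J(z)/\det J(0))$. For $0<\operatorname{Re}s<1$ we have
$$\int_0^\infty\log(1+z/\lambda)\,z^{-s-1}dz=\frac{\pi\lambda^{-s}}{s\sin\pi s}.$$
So Lemma 7 gives, for $\rho<\operatorname{Re}s<1$,
$$\frac{\pi}{s\sin\pi s}\Big(1-\sum_i\tau_i^s\Big)\zeta_D(s)=\int_0^\infty h(z)z^{-s-1}dz,\tag{3}$$
$$\frac{\pi}{s\sin\pi s}(\zeta_N-\zeta_D)(s)=\int_0^\infty\log\frac{c\det\Lambda(z)}{z}\,z^{-s-1}dz.\tag{4}$$
Both logarithms are $O(z)$ at 0. The integrals over $(0,1)$ are therefore holomorphic in $\operatorname{Re}s<1$.

Put $\ell_v=\log\sum_{\omega\in\Omega(v)}m_\omega$. By Lemma 8,
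$$h\approx\text{const}+\sum_{v\in V_1\setminus V_0}\ell_v,\qquad \log\det\Lambda\approx\sum_{p\in V_0}\ell_p.\tag{5}$$
In $\ell_v$, factor out the sum of the terms with $\beta(\omega)=\beta_v$ and expand the logarithm. For every $R>0$ this gives
$$\ell_v(z)=\beta_v\log z+\sum_{\gamma\in\Gamma_v,\ \gamma<R}z^{-\gamma}Q_{v,\gamma}(\log z)+O(z^{-R}),$$
where the sum is finite and each $Q_{v,\gamma}$ is continuous and $T_v$-periodic.

The transform of the remainder over $(1,\infty)$ is holomorphic in $\operatorname{Re}s>-R$. The term $\beta_v\log z$ contributes $\beta_v/s^2$. For a $T$-periodic $Q$,
$$\int_1^\infty z^{-\gamma}Q(\log z)z^{-s-1}dz=\frac{\int_0^TQ(t)e^{-(s+\gamma)t}dt}{1-e^{-(s+\gamma)T}}.\tag{6}$$
This proves the continuation and locates the poles. The factor $s\sin\pi s$ removes the double pole at 0. Comparing coefficients of $s^{-2}$ in (3) gives $\zeta_D(0)$. ∎

## 4. Proof of Theorem 2

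Number the corners $p_1,\dots,p_4$ cyclically, and give the central cell the index 0. Then $r_i=1/3$, $\tau_0=\tau_1=\tau_2=1/12$ and $\tau_3=\tau_4=1/24$.

The reflection exchanging $p_1\leftrightarrow p_2$ and $p_3\leftrightarrow p_4$ preserves $\mathcal E$ and $\mu$. So we may put $m=m_{1^\infty}=m_{2^\infty}$ and $\tilde m=m_{3^\infty}=m_{4^\infty}$. Their exponents are $\beta=\log3/\log12$ and $\tilde\beta=\beta-\gamma$.

**Step 1: $1/m$ and $1/\tilde m$ are Stieltjes transforms of purely atomic measures.**

Choose an orthonormal Neumann eigenbasis $(\phi_j)$ of functions that are even or odd under the reflection. The reproducing kernel of $\mathcal E_z$ gives
$$(\Lambda(z)^{-1})_{pq}=\sum_j\frac{\phi_j(p)\phi_j(q)}{\lambda_j+z}.\tag{7}$$
Let $\eta_0=\sum_j\phi_j(p_1)^2\delta_{\lambda_j}$, and let $\nu_0$ be the same sum over the odd eigenfunctions. Their Stieltjes transforms are $(\Lambda^{-1})_{11}$ and $\frac12((\Lambda^{-1})_{11}-(\Lambda^{-1})_{12})$.

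Let $\mathcal R$ be the rescaling of measures given by $\mathcal R\delta_\lambda=\frac14\delta_{\lambda/12}$. It changes a Stieltjes transform $g(z)$ to $3g(12z)$. By Lemma 8, the transforms of $\mathcal R^n\eta_0$ and $\mathcal R^n\nu_0$ tend to $1/m$ and $1/(2m)$. The continuity theorem for Stieltjes transforms gives vague limits on $(0,\infty)$:
$$\mathcal R^n\eta_0\to\eta,\qquad \mathcal R^n\nu_0\to\eta/2,\qquad \frac1{m(z)}=\int_{(0,\infty)}\frac{d\eta(x)}{x+z},\qquad \mathcal R\eta=\eta.$$
There is no constant term and no mass at 0, because $m\asymp z^\beta$ with $0<\beta<1$.

Odd functions vanish at the centre of $K$, whose removal leaves four arms. By locality, we can choose each odd $\phi_j$ to be supported either in arms 1 and 2 or in arms 3 and 4. Only the first kind contributes to $\nu_0$.

Such a $\phi_j$ vanishes at $p_3$, and $K_{1^n}$ meets the other cells only at $F_1^n(p_3)$. So the functions $2^n\phi_j\circ F_1^{-n}$, extended by zero, are orthonormal Neumann eigenfunctions with eigenvalues $12^n\lambda_j$. Thus $\mathcal R^n\eta_0\ge\nu_0$ for all $n$, and hence $\eta\ge\nu_0$.

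The atomic part $\eta_{\rm at}$ is $\mathcal R$-invariant and dominates $\nu_0$. It therefore dominates every $\mathcal R^n\nu_0$, and so $\eta_{\rm at}\ge\eta/2$. Hence $\eta$ is purely atomic. The proof for $\tilde m$ is the same at $p_3$, with $\mathcal R\delta_\lambda=\frac18\delta_{\lambda/24}$.

**Step 2: Fourier coefficients.** Define functions of periods $\log12$ and $\log24$ by
$$P(\log z)=z^\beta\Big(\frac1{m(z/12)}+\frac1{m(z/24)}\Big),\qquad \tilde P(\log z)=2z^{-\tilde\beta}\tilde m(z/12).$$
By Step 1 they are real analytic. Write $P(t)=\sum c_\theta e^{i\theta t}$ and $\tilde P(t)=\sum\tilde c_{\theta'}e^{i\theta't}$.

The bracket defining $P$ is the Stieltjes transform of a nonzero purely atomic measure $\eta'$, and $x^{\beta-1}d\eta'$ is invariant under $x\mapsto12x$. Unfolding the integral for $c_\theta$ gives
$$c_\theta=\frac{\pi}{\log12\,\sin\pi(\beta-i\theta)}\int_{[1,12)}x^{\beta-1-i\theta}d\eta'(x),\qquad\theta=\frac{2\pi k}{\log12}.$$
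The last integral is an almost periodic sequence in $k$ and is positive at $k=0$. Hence $\{\theta:c_\theta\ne0\}$ has bounded gaps.

Infinitely many $\tilde c_{\theta'}$ are nonzero. Otherwise $\tilde m$ would be a finite sum $\sum b_{\theta'}z^{\tilde\beta+i\theta'}$ with $b_0>0$. The Stieltjes transform of a singular measure has real boundary values almost everywhere, so $x^{-\tilde\beta}\tilde m(xe^{i\pi})$ would be real. But its mean in $\log x$ is $b_0e^{i\pi\tilde\beta}$, which is not real.

**Step 3: accumulation of singularities.** The only points of $V_1$ with more than one address are the four junctions $F_i(p_{i+2})=F_0(p_i)$, with corner indices taken modulo 4. At two of them, $A_{vv}\approx3m(z/12)+3\tilde m(z/12)$. At the other two, $A_{vv}\approx3m(z/24)+3\tilde m(z/12)$. By (5),
$$h(z)=a\log z+Q_1(\log z)+Q_2(\log z)+z^{-\gamma}(P\tilde P)(\log z)+O(z^{-2\gamma}),$$
with $a$ constant and $Q_1,Q_2$ periodic. So (3) is meromorphic in $\operatorname{Re}s>-\gamma$. Up to a function holomorphic near the line $\operatorname{Re}s=-\gamma$, it equals
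$$\sum_{\theta,\theta'}\frac{c_\theta\tilde c_{\theta'}}{s+\gamma-i(\theta+\theta')}.$$

The coefficients are absolutely summable. The frequencies $\theta+\theta'$ are distinct because $\log12/\log24$ is irrational. Evaluate the series at $s=-\gamma+i(\theta+\theta')+\epsilon$ and multiply by $\epsilon$. As $\epsilon\downarrow0$, the result tends to $c_\theta\tilde c_{\theta'}$.

By Step 2, infinitely many frequencies with nonzero coefficient lie in one bounded interval. The singularities therefore accumulate, which is impossible for a meromorphic function. This proves the theorem for $\zeta_D$.

Each $p_i$ has one address, so (4)–(6) show that $\zeta_N-\zeta_D$ is meromorphic on ℂ. The theorem follows for $\zeta_N$. ∎

## 5. Consequences of a constant $G$

From now on we are in the lattice case. By (1) and partial summation, $\epsilon\zeta_b(\rho+i\theta+\epsilon)\to(\rho+i\theta)\hat G(\theta)$ as $\epsilon\downarrow0$, for each Fourier frequency $\theta$ of $G$.

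The function $x^\rho G(\log x)$ is monotone, so $G$ is constant if it is constant almost everywhere. A nonconstant $G$ thus gives non-real poles on $\operatorname{Re}s=\rho$. To prove Theorem 3, it remains to refute the hypothesis
$$N_b(x)\sim cx^\rho\quad\text{for some }c>0.\tag{H}$$

Let $\mathcal W_n=\{w:\tau_w=L^{-n}\}$. No word of $\mathcal W_n$ is a prefix of another. The discrete renewal theorem gives $|\mathcal W_n|\sim\kappa L^{n\rho}$ with $\kappa>0$.

**Lemma 9.** Assume (H). There is $c_1>0$ with the following property. If $u\in\mathcal F_0$, $x>0$ and $\mathcal E_{-x}(u,v)=\langle g,v\rangle$ for all $v\in\mathcal F$, then
$$\|g\|\ge c_1x^{1-\rho}\|u\|.$$
Complex-valued $u$ and $g$ are allowed.

*Proof.* Assume $u\ne0$ and put $\delta=\|g\|/\|u\|$. For $w\in\mathcal W_n$, let $u_w$ and $g_w$ be $u\circ F_w^{-1}$ and $g\circ F_w^{-1}$, extended by zero. Then $(H_N-L^nx)u_w=L^ng_w$, and different $w$ give almost disjoint supports.

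Hence $H_N$ has at least $|\mathcal W_n|$ eigenvalues in $L^n[x-\delta,x+\delta]$. Letting $n\to\infty$ gives
$$\kappa\le c\big((x+\delta)^\rho-(x-\delta)_+^\rho\big)\le C\delta x^{\rho-1}.\qquad∎$$

**Lemma 10.** Assume (H).

1. (i) $N_D(x+y)-N_D(x)\le C(yx^{\rho-1}+1)$ for $x\ge1$ and $y\ge0$.
2. (ii) For each nonempty open $O$ there is $C_O$ such that, for all large $x$, every open $U\supset O$ has an eigenvalue within $C_Ox^{1-\rho}$ of $x$.

*Proof.* The function $R(x)=N_D(x)-\sum_iN_D(\tau_ix)$ lies between 0 and $|V_1|$. Put
$$f(x)=x^{-\rho}N_D(x),\qquad \bar f(x)=\sum_i\tau_i^\rho\sum_{k=0}^{n_i-1}f(L^{-k}x).$$
Then $\bar f(x)-\bar f(x/L)=x^{-\rho}R(x)$. Sum this identity at $Lx,L^2x,\dots$ and use (H). With $n_*=\max n_i$, we obtain
$$\sum_{k=0}^{n_*-1}b_kN_D(L^{-k}x)=x^\rho\bar f(x)=c'x^\rho+O(1),\qquad b_k,c'>0.\tag{8}$$
All the summands are nondecreasing, so (i) follows.

For (ii), choose $n_*$ disjoint cells in $O$. Since $\mathcal W_n\ne\emptyset$ for all large $n$, they have subcells with $\tau$-values $L^{-j-k}$, $0\le k<n_*$, for one large $j$.

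Impose zero values at the boundary points of these subcells. This changes the counting function of $U$ by at most $n_*|V_0|$. The new counting function is $\sum_kN_D(L^{-j-k}x)$ plus a nondecreasing function. By (8), it increases by more than $n_*|V_0|$ on $[x,x+C_Ox^{1-\rho}]$ if $C_O$ is large enough. ∎

## 6. Strings and dendrites

### Proof of Theorem 5

Here (1) is due to Solomyak and Verbitsky [SV]. The proofs of Lemmas 9 and 10(i) apply unchanged with $\mathcal F=H^1[0,1]$ and $\mathcal E(u)=\int|u'|^2$, also when there are gaps between the intervals.

By Cauchy–Schwarz, $\sum\sqrt{r_i\mu_i}\le1$. Equality forces $r_i=\mu_i$ for all $i$, which gives Lebesgue measure. Hence $\rho<1/2$. After rescaling, we may assume $0,1\in\operatorname{supp}\mu$. Suppose that (H) holds.

We first show that, for fixed $y\ne0$, there is $c_2>0$ with
$$|\Delta_D(-x+iy)|\ge e^{c_2x^\rho}\quad\text{for all large }x.\tag{9}$$
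In $\log|\Delta_D(-x+iy)|$, the eigenvalues with $|\lambda-x|\ge\epsilon x$ contribute at least
$$x^\rho\Big(c\rho\int_{t>0,\ |t-1|\ge\epsilon}\log|1-1/t|\;t^{\rho-1}dt+o(1)\Big).$$
This follows from (H), with the tails controlled by $N_D(t)\le Ct^\rho$.

Divide the remaining range into intervals of length $x^{1-\rho}$. Each contains $O(1)$ eigenvalues by Lemma 10(i). Their total contribution is therefore at least $-C(\epsilon\log(1/\epsilon)\,x^\rho+\log x)$. Finally,
$$\rho\int_0^\infty\log|1-1/t|\;t^{\rho-1}dt=\pi\cot\pi\rho>0.$$
Taking $\epsilon$ small proves (9).

Let $I_0$ be a second-level interval containing neither 0 nor 1. Let $(\phi_j)$ be an orthonormal Dirichlet eigenbasis. We have $\sum\|1_{I_0}\phi_j\|^2=\infty$ and $\sum1/\lambda_j<\infty$. So for infinitely many $j$, the function $f=1_{I_0}\phi_j$ satisfies $\|f\|^2\ge1/x$, where $x=\lambda_j$.

Put $z=-x+i$ and $u=(H_D+z)^{-1}f$. Then $\|u\|\ge|\langle u,\phi_j\rangle|=\|f\|^2$, so $\|f\|\le\sqrt x\,\|u\|$. It follows that
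$$\|(H_D-x)u\|\le(1+\sqrt x)\|u\|,\qquad \sup|u|^2\le\mathcal E(u)\le Cx\|u\|^2.$$

The solution of $Y''=z\mu Y$ with $Y(0)=0$, $Y'(0)=1$ satisfies $Y(1)=\Delta_D(z)$. This is the classical product formula for a string [KK], and it applies equally to the reflected string. On the second-level interval $[0,r_w]$ containing 0, the function $u$ solves the homogeneous equation. Scaling gives
$$u(r_w)=u'(0)\,r_w\,\Delta_D(\tau_wz).$$
By (9), $|u'(0)|\le e^{-c_3x^\rho}\|u\|$ with $c_3>0$. The same bound holds for $u'(1)$.

The derivatives of $H_D^{-1}g$ at 0 and 1 are $\int(1-t)g\,d\mu$ and $-\int tg\,d\mu$. So we can fix $\chi_0,\chi_1\in\operatorname{Dom}H_D$ with endpoint derivatives $(1,0)$ and $(0,1)$.

The function $\tilde u=u-u'(0)\chi_0-u'(1)\chi_1$ vanishes at both endpoints, together with its derivative. For large $x$, it satisfies the hypothesis of Lemma 9 with $\|g\|\le2\sqrt x\,\|\tilde u\|$ and $\|\tilde u\|\ne0$. This is a contradiction, since $1-\rho>1/2$. ∎

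### Proof of Theorem 3(a)

If $K$ is an arc, then $V_0$ consists of its endpoints. In the harmonic coordinate, the maps are affine with slopes $\pm r_i$, and $\mathcal E$ is a multiple of $\int|u'|^2$. Theorem 5 applies.

Now let $K$ be a dendrite that is not an arc, and assume (H). The idea is that a dead-end branch reflects waves perfectly at one of its eigenvalues. Two such branches in series trap waves more strongly than Lemma 9 allows.

Connected subsets of a dendrite contain the unique arc between any two of their points. For an arc $I$, let $\mathrm{pr}_I:K\to I$ be the continuous retraction sending a point to the first point of $I$ on a path from it to $I$. Each component of $K\setminus I$ is open and has one boundary point.

**Step 1: two equal dead ends.** Call an arc joining two points of $V_0$ a *boundary arc*. For each $n$, every boundary arc is a finite union of arcs $F_w(I')$, with $|w|=n$ and $I'$ a boundary arc.

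Write $I\to I'$ if $F_w(I')\subset I$ for some nonempty $w$. Choose $I$ in a terminal strongly connected class of this finite graph. Then every subarc of $I$ contains $F_w(I)$ for arbitrarily long words $w$.

Take infinitely many disjoint cells meeting $I$. None is contained in $I$, because none is an arc. Each therefore meets a component of $K\setminus I$ whose boundary point lies in that cell. These components have disjoint closures, so one of them, $X$, has $\overline X\cap V_0=\emptyset$. Write $\partial X=\{a\}$.

Choose a closed subarc $I_0\subset I$ missing $\mathrm{pr}_I(V_0)$. Choose words $e,e'$ with disjoint cells such that $F_e(I),F_{e'}(I)\subset I_0$. Put
$$X_1=F_{ee'}(X),\qquad X_2=F_{e'e}(X).$$
Their boundary points $a_1,a_2$ are distinct points of $I_0$. Each $X_j$ misses $I$, since $I$ cannot both enter and leave it through one point. As $\tau_{ee'}=\tau_{e'e}$, the sets $X_1$ and $X_2$ have the same eigenvalues.

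Let $B$ be the preimage under $\mathrm{pr}_I$ of the open arc $(a_1,a_2)$. It is open and connected, $\partial B=\{a_1,a_2\}$, and $\overline B\cap V_0=\emptyset$. Its complement has two components $Y_1,Y_2$, with $\overline{X_j}\subset Y_j$.

**Step 2: a transmission estimate.** Let $\lambda$ be a common eigenvalue of $X_1$ and $X_2$, with normalized eigenfunctions $\phi_1,\phi_2$. By locality there are constants $d_j$ with
$$\mathcal E_{-\lambda}(\phi_j,v)=d_jv(a_j)\qquad(v\in\mathcal F).$$
Lemma 9 gives $d_j\ne0$.

Also, $\lambda$ is not an eigenvalue of $B$. Otherwise we could cancel the two boundary terms of an eigenfunction of $B$ by adding multiples of $\phi_1$ and $\phi_2$. The result would contradict Lemma 9 with $g=0$.

Fix $\chi_1,\chi_2\in\mathcal F_0$ with disjoint supports, such that $\chi_j(a_j)=1$ and $\chi_j=0$ on $Y_{3-j}$. Suppose that $t$ is close to $\lambda$, that $f\in\mathcal F$ vanishes on $Y_2$, and that $\mathcal E_{-t}(f,v)=0$ for all $v\in\mathcal F(X_1)+\mathcal F(B)$. We claim that
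$$|\mathcal E_{-t}(f,\chi_2)|\le C|t-\lambda|\,\|f\|.\tag{10}$$

First, $d_1f(a_1)=\mathcal E_{-\lambda}(\phi_1,f)=(t-\lambda)\langle\phi_1,f\rangle$. Next, $f_B=1_B(f-f(a_1)\chi_1)$ lies in $\mathcal F(B)$ and satisfies
$$\mathcal E_{-t}(f_B,v)=-f(a_1)\,\mathcal E_{-t}(\chi_1,v)\qquad(v\in\mathcal F(B)).$$
Since $t$ stays away from the eigenvalues of $B$, this gives $\mathcal E_1(f_B)^{1/2}\le C|f(a_1)|$. Finally, $(f-f_B)\chi_2\equiv0$, so $\mathcal E_{-t}(f,\chi_2)=\mathcal E_{-t}(f_B,\chi_2)$. This proves (10).

**Step 3: trapping.** Choose a word $o$ with $K_o\subset X$. Put $w=oe^n$, with $n$ large, and $I^*=F_o(I)$.

The set $F_w(B)$ is the preimage under $\mathrm{pr}_{I^*}$ of an open subarc of $F_o(I_0)$. Its complement has two components $C_j\supset F_w(Y_j)$. The connected set $K\setminus X$, which contains $V_0$, lies in one of them. After passing to a subsequence of $n$ and possibly exchanging the indices, we may assume it lies in $C_2$.

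Then $U=K\setminus C_2$ is open, misses $V_0$, and has the single boundary point $F_w(a_2)$. It contains one of two fixed nonempty open sets, namely the preimages under $\mathrm{pr}_{I^*}$ of the two components of $I^*\setminus F_o(I_0)$.

By Lemma 10(ii), $U$ has an eigenfunction $u$ with eigenvalue $x=t/\tau_w$, where $|t-\lambda|\le Cx^{-\rho}$. The function $f=u\circ F_w$ satisfies the assumptions of (10). Locality, together with the test function $\chi_2\circ F_w^{-1}$, gives
$$\mathcal E_{-x}(u,v)=r_w^{-1}\mathcal E_{-t}(f,\chi_2)\,v(F_wa_2)\qquad(v\in\mathcal F).$$

Let $\Phi=\phi_2\circ F_w^{-1}$, extended by zero. Put $\alpha=\mathcal E_{-t}(f,\chi_2)/d_2$ and $\tilde u=u-\alpha\Phi\in\mathcal F_0$. The boundary terms cancel, leaving
$$\mathcal E_{-x}(\tilde u,v)=\langle g,v\rangle\quad(v\in\mathcal F),\qquad g=\alpha(t-\lambda)\tau_w^{-1}\Phi.$$
We have $\|\Phi\|=\mu_w^{1/2}$ and $\mu_w^{1/2}\|f\|\le\|u\|\le\|\tilde u\|$. So (10) yields
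$$\|g\|\le Cx|t-\lambda|^2\|\tilde u\|\le Cx^{1-2\rho}\|\tilde u\|.$$
As $n\to\infty$, this contradicts Lemma 9. ∎

## 7. Mismatched junctions

**Lemma 11.** Let $Q$ be a closed nonnegative form with discrete spectrum, and let $x>0$. Write $\|\cdot\|_*$ for the norm dual to $(Q+x\|\cdot\|^2)^{1/2}$. Let $\ell,\ell'$ be nonzero continuous real functionals with $\|\ell-\ell'\|_*\le\epsilon\|\ell\|_*$. Then the counting functions $N_\ell,N_{\ell'}$ of $Q$ on their kernels satisfy
$$\int_x^{2x}|N_\ell-N_{\ell'}|\,dt\le C\sqrt\epsilon\,x,$$
with an absolute constant $C$.

*Proof.* The integrand is at most 1, so we may assume $\epsilon$ is small. Normalize $x=1$ and $\|\ell\|_*=1$. Let $(\lambda_j,\phi_j)$ be the eigenpairs of $Q$, and put $g(t)=\sum\ell(\phi_j)^2/(\lambda_j-t)$.

The vector representing $\ell$ in the form $Q-t$ is $(Q-t)$-orthogonal to $\ker\ell$, and $Q-t$ takes the value $g(t)$ on it. Hence $N_\ell(t)=N_Q(t)-1_{\{g(t)<0\}}$ for almost every $t$.

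Put $s=1/(t+1)$, $s_j=1/(\lambda_j+1)$ and $a_j=s_j\ell(\phi_j)^2$. Then $\sum a_j=1$ and
$$g(t)=s\,k(s),\qquad k(s)=\sum_j\frac{a_j}{s-s_j}.$$
Define $\tilde a_j$ and $\tilde k$ in the same way from $\ell'$. Cauchy–Schwarz gives $\sum|a_j-\tilde a_j|\le3\epsilon$.

The Boole–Loomis weak-type inequality says that the Cauchy transform of a finite signed measure $\eta$ exceeds $R$ in modulus on a set of length at most $C\|\eta\|/R$. So $|k-\tilde k|<\sqrt\epsilon$ outside a set of length $C\sqrt\epsilon$.

Since $k$ is the Cauchy transform of a probability measure on $[0,1]$,
$$\frac1{k(s)}=s-b-\int\frac{d\eta(y)}{s-y}.$$
Here $b\in[0,1]$ is the mean, and $\eta\ge0$ has mass equal to the variance, which is at most 1. The same inequality gives $|k|>\sqrt\epsilon$ on $[1/3,1/2]$ outside a set of length $C\sqrt\epsilon$. Off these two exceptional sets, $k$ and $\tilde k$ have the same sign. ∎

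**Proof of Theorem 3(b).** Assume (H). Fix a large $X$ and put $x=XL^n$.

Partition $K$ into finitely many cells, including all $K_{ww'}$ with $w\in\mathcal W_n$ and $|w'|=k$. Split each point $y=F_w(v)$, with $w\in\mathcal W_n$ and $v\in Z$, into two points. One belongs to the cells with $w'\in\mathcal A$, and the other to the remaining cells. Functions may now take two values at $y$. Energy and mass are still summed over the cells.

Let $\beta^+>\beta^-$ be the two numbers $\beta_v^{\rm in},\beta_v^{\rm out}$, and let $y^+,y^-$ be the corresponding copies of $y$. Imposing all the constraints $u(y^-)-u(y^+)=0$ recovers $H_N$. We replace them, one at a time, by the constraints $u(y^-)=0$.

Consider the step at $y$, with the current constraints imposed at all the other points. Lemma 8, applied in a cell on the plus side that attains $\beta^+$, gives
$$\mathcal E_x(u)\ge C^{-1}r_w^{-1}X^{\beta^+}u(y^+)^2.$$
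Now take the minimizing function with value 1 at $y^-$ and 0 at every other vertex. It satisfies all the other constraints. By Lemma 8, its $\mathcal E_x$-energy is at most $Cr_w^{-1}X^{\beta^-}$.

Thus Lemma 11 applies to $\ell(u)=u(y^-)$ and $\ell'(u)=u(y^-)-u(y^+)$, with $\epsilon\le CX^{-(\beta^+-\beta^-)/2}$. Since $Z$ is finite, this is bounded by some $\epsilon(X)$ that is independent of $n$ and $y$ and tends to 0 as $X\to\infty$.

After all $|Z||\mathcal W_n|$ steps, the copies $F_w(W)$ are decoupled. The final counting function at $L^nt$ has the form $|\mathcal W_n|(N_W(t)+R_n(t))$, with $R_n$ nondecreasing. Here $N_W$ counts the eigenvalues of $W$ with a fixed choice of zero or free conditions on $Z$.

Put $E_n(t)=N_W(t)+R_n(t)-(c/\kappa)t^\rho$. Summing the bounds from Lemma 11 and using (H) gives
$$\limsup_{n\to\infty}\int_X^{2X}|E_n(t)|\,dt\le C\sqrt{\epsilon(X)}\,X.\tag{11}$$

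On the other hand, $N_W(t)=\sum_{w'\in\mathcal A}N_D(\tau_{w'}t)+O(1)$. By (H) and Lemma 10(i), $N_W$ has at least $X^\rho/C$ jumps $t_j\in[5X/4,7X/4]$ at mutual distance at least $X^{1-\rho}$.

Let $\delta=\theta X^{1-\rho}$. Choose the constant $\theta<1/2$ so small that $(c/\kappa)t^\rho$ increases by at most $1/2$ on intervals of length $\delta$ in $[X,2X]$. Then $E_n(t+\delta)-E_n(t)\ge1/2$ for $t\in(t_j-\delta,t_j)$. Hence
$$\int_{t_j-\delta}^{t_j+\delta}|E_n|\,dt\ge\delta/2.$$
Summing over $j$ gives $\int_X^{2X}|E_n|\,dt\ge X/C$. This contradicts (11) for large $X$. ∎

**Proof of Corollary 4.** Put $\beta_i=\log r_i/\log\tau_i$. These numbers are all equal only if $\mu_i=r_i^\alpha$ for some $\alpha$.

Otherwise, let $\mathcal I$ be a nonempty level set of $i\mapsto\beta_i$. Choose $j\notin\mathcal I$ and put $W=\bigcup_{i\in\mathcal I}K_{ji}$. The inner and outer addresses of a point of $Z$ are either $(jil^\infty,jli^\infty)$ or $(ji^\infty,ij^\infty)$, with $i\in\mathcal I$ and $l\notin\mathcal I$. So $W$ is mismatched.

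For the standard energy, the remaining measure is the standard one. It satisfies condition (c), as checked in the proof of Theorem 6. ∎

## 8. Gaps and the imaginary axis

**Proof of Theorem 3(c).** Lemma 7 gives, for $z>1$,
$$\log\frac{\det\Lambda(z)}{\det\Lambda(1)}=\int_0^\infty(N_N-N_D)(t)\Big(\frac1{t+1}-\frac1{t+z}\Big)dt.$$
If $N_N-N_D\ge1$ almost everywhere, the right side is at least $\log z$. But Lemma 8 gives $\det\Lambda(z)\asymp z^{\sum\beta_p}$, and $\sum\beta_p<1$. So $N_N$ and $N_D$ equal the same constant on some interval $(x_1,x_2)\subset(0,\infty)$.

Dirichlet–Neumann bracketing gives
$$M^nN_D(x)\le N_D(L^nx)\le N_N(L^nx)\le M^nN_N(x).$$
Hence $L^n(x_1,x_2)$ contains no eigenvalue for any $n\ge0$. This contradicts (H). ∎

**Proof of Theorem 6.** For the gasket with $d\ge3$ corners, $M=d$, $L=d+2$ and $r=d/(d+2)$. All exponents equal $\beta=\log(1+2/d)/\log(d+2)$. Since $(1+2/d)^d<d+2$, we have $d\beta<1$. The preceding proof therefore supplies gaps $L^n(x_1,x_2)$.

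All corners have the same function $m$. Write $\log m(z)=\beta\log z+Q(\log z)$, with $Q$ periodic. At each of the $\binom d2$ junctions, $A_{vv}\approx2m$.

Let $\theta\in\frac{2\pi}{\log L}\mathbb Z\setminus\{0\}$. By (3)–(6), the residue of $\pi\zeta_b(s)/(s\sin\pi s)$ at $i\theta$ is $-\frac d2\hat Q(\theta)$ for $b=D$, and $+\frac d2\hat Q(\theta)$ for $b=N$. So it suffices to show that $Q$ is not a trigonometric polynomial.

We have $1/m(z)=\lim_n r^{-n}(\Lambda(L^nz)^{-1})_{pp}$. By (7) and the continuity theorem, $1/m$ is the Stieltjes transform of a measure that vanishes on $(x_1,x_2)$. Hence $1/m$ is real on $(-x_2,-x_1)$.

Suppose $Q$ is a trigonometric polynomial. Then
$$\arg m(xe^{i\pi})=\pi\beta+\operatorname{Im}Q(\log x+i\pi)$$
is real analytic in $x>0$ and takes values in $\pi\mathbb Z$ on $(x_1,x_2)$. So it is a constant in $\pi\mathbb Z$. But its mean in $\log x$ is $\pi\beta$, and $0<\beta<1$. This is a contradiction. ∎
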